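\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\M}{\mathbb M}
\newcommand{\En}{\mathcal E}

\begin{document}
\title[Anisotropic spiral walks]{Size and limit shape of\\ anisotropic spiral self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a uniformly chosen $n$-step self-avoiding walk on $\mathbb Z^2$ in which a horizontal step is never followed by a right turn, with or without a ban on two consecutive vertical steps. These are Manna's two-choice and three-choice spiral walks, whose size has been studied numerically since 1984. We prove that in both models the walk has length of order $n/\log n$ along an explicit axis and width of order $\sqrt n$. We also establish a limit shape theorem with explicit constants. The walk splits into two spirals of asymptotically equal size, and each of them has a deterministic mass profile on the scale $n/\log n$.
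\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preliminaries and notation}
Let $\gamma=(\gamma_0,\dots,\gamma_n)$ be a self-avoiding nearest-neighbour path on $\mathbb Z^2$ with $\gamma_0=0$, written as a word in the steps $\mathsf E,\mathsf N,\mathsf W,\mathsf S$. It is a \emph{three-choice walk} if the word contains neither $\mathsf{ES}$ nor $\mathsf{WN}$. It is a \emph{two-choice walk} if, in addition, the word contains neither $\mathsf{NN}$ nor $\mathsf{SS}$. These models are known as anisotropic spiral self-avoiding walks. We fix one of them, and denote by $c_n$ the number of its $n$-step walks and by $\PP_n$ the uniform law on these walks. Let
$R_\parallel^2\geq R_\perp^2$
be the eigenvalues of the covariance matrix of a uniformly chosen vertex of $\gamma$. The problem is to find the order of magnitude of these two radii of gyration, and in particular the exponents defined by
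\begin{equation}\label{exponents}
\mathbb E_n R_\parallel^2=n^{2\nu_\parallel+o(1)}\qquad\text{and}\qquad \mathbb E_n R_\perp^2=n^{2\nu_\perp+o(1)}.
\end{equation}

The models were introduced by Manna \cite{Man}, and their growth constants $\mu=\lim c_n^{1/n}$ were found by Whittington \cite{Whi}. In the classification of two-step restricted self-avoiding walks proposed by Guttmann, Prellberg and Owczarek \cite{GPO}, they form a universality class of their own. The isotropic spiral walk, in which all right turns are forbidden, was solved exactly by Bl\"ote and Hilhorst \cite{BH} and by Guttmann and Wormald \cite{GWo}. For the size in the anisotropic class we know only of numerical work. From series expansions, Guttmann and Wallace \cite{GWa} estimated the end-to-end exponent as $0.855\pm0.02$. The simulations of Brak, Owczarek and Soteros \cite{BOS} gave $\nu_\parallel\approx2\nu_\perp\approx0.95$, and led these authors to argue that logarithmic corrections are probably present. The difficulties of the numerical analysis are discussed by Owczarek and Rechnitzer \cite{OR}.

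In this paper we determine both radii up to constant factors. We then find the exact asymptotic shape of each half of the walk. The model enters the results only through the following constants, where $\mathbf e$ is a unit vector:
\[
\begin{array}{l|ccccc}
 &\mu&p&v&\text{direction of }\mathbf e&\kappa\\ \hline
\text{three-choice}&2&1/2&1&(1,1)&\sqrt{1/2}\\
\text{two-choice}&(1+\sqrt5)/2&(3-\sqrt5)/2&1+p&(1,p)&\sqrt{3/5}
\end{array}
\]

The letters $c$ and $C$ stand for positive constants whose values may change from line to line. An event holds \emph{with overwhelming probability} if its complement has probability $O(n^{-A})$ for every $A$. All estimates are meant for large values of $n$, or of the parameter $N$ introduced below.

\subsection{Length and width of the walk}
Our first result gives the size of the walk in both directions. Let $\mathbf e^\perp$ be a unit vector orthogonal to $\mathbf e$.

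\begin{theorem}\label{thm-size}
For any $A>0$ there exists $C>0$ such that, with $\PP_n$-probability at least $1-n^{-A}$,
\[
\max_{i\leq n}|\langle\gamma_i,\mathbf e\rangle|\leq \frac{Cn}{\log n},\qquad
\max_{i\leq n}|\langle\gamma_i,\mathbf e^\perp\rangle|\leq C\sqrt n,\qquad
R_\parallel\geq\frac{n}{C\log n},\qquad R_\perp\geq\frac{\sqrt n}{C}.
\]
\end{theorem}

The proof is given in Section \ref{sec-size}. Since both radii are at most $n$, the choice $A=2$ yields the following.

\begin{corollary}
In both models $\mathbb E_nR_\parallel^2\asymp n^2/\log^2n$ and $\mathbb E_nR_\perp^2\asymp n$. In particular, \eqref{exponents} holds with $\nu_\parallel=1$ and $\nu_\perp=1/2$.
\end{corollary}

Thus the exponents are those of a directed walk, although the walk is not ballistic. The logarithmic correction expected in \cite{BOS} is present in the length and absent from the width.

\subsection{A limit shape theorem}
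Cut the word of $\gamma$ in the middle of every factor $\mathsf{NW}$ and of every factor $\mathsf{SE}$. The pieces, called \emph{arms}, are alternately words in $\{\mathsf E,\mathsf N\}$ and in $\{\mathsf W,\mathsf S\}$. Set
\begin{equation}\label{def-G}
G(x)=\int_x^1\frac{\sqrt{1-s^2}}{s}\,ds=\log\frac{1+\sqrt{1-x^2}}{x}-\sqrt{1-x^2},\qquad 0<x\leq1,
\end{equation}
and $G(x)=0$ for $x>1$. Let $a_n=\pi\kappa n/\log n$.

\begin{theorem}\label{thm-shape}
Let $x,\ee>0$ and let $g$ be a bounded continuous function on $\R^2$. The following holds with overwhelming probability.

\noindent 1. The number $M_n(x)$ of arms with more than $2\pi xn/\log n$ steps satisfies
\[
\Big|\frac{M_n(x)}{\log n}-\frac{2}{\pi^2}G(x)\Big|\leq\ee .
\]
2. The first half of the walk satisfies
\[
\Big|\frac2n\sum_{i\leq n/2}g\Big(\frac{\gamma_i}{a_n}\Big)-\frac2\pi\int_{-1}^1g(s\mathbf e)\,G(|s|)\,ds\Big|\leq\ee,
\]
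and the same is true with $\gamma_{n-i}-\gamma_n$ in place of $\gamma_i$.
\end{theorem}

The proof is given in Section \ref{sec-shape}. The density $\frac2\pi G(|s|)$ is that of the product of a semicircular variable on $[-1,1]$ and an independent uniform variable on $[0,1]$. Its variance is $1/12$. Together with Theorem \ref{thm-size}, this gives an exact amplitude.

\begin{corollary}
As $n\to\infty$,
\[
\frac2n\sum_{i\leq n/2}\mathbb E_n|\gamma_i|^2\sim\frac{\pi^2\kappa^2}{12}\,\frac{n^2}{\log^2n}.
\]
\end{corollary}

We do not determine the position of one half relative to the other. Consequently, we obtain neither an amplitude for $R_\parallel$ nor a lower bound for $|\gamma_n|$.

We end this section with an outline of the method. A spiral is a family of about $\log^2 n$ ordered random walks whose lengths range over all scales. After removing a small core, we compare this family with Brownian motions, and Brownian scaling then leads to Theorem \ref{thm-size}. The device of leaving the boundary layer first, and then absorbing the error of a strong approximation in a shift of the starting points, comes from the theory of conditioned random walks; see Denisov and Wachtel \cite{DW} and Grama and Xiao \cite{GX}. For Theorem \ref{thm-shape} we show that the turning times of the long arms interact through a logarithmic energy. A monotonicity argument shows that the short arms have a negligible effect on the variations of this energy. This yields a loop equation, of the kind used by Johansson \cite{Joh} for random matrices, which we solve explicitly.

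\section{Preliminary statements}

\subsection{Decomposition into two spirals}
For a three-choice walk we call each step a \emph{block} and set $t=x+y$. A two-choice walk, after deletion of its first step if that step is vertical, is a unique concatenation of the blocks $\mathsf E,\mathsf{EN},\mathsf W,\mathsf{WS}$; in this case we set $t=x$. In the coordinates $(t,y)$ the blocks of either model become the flat steps $\pm(1,0)$ and the diagonal steps $\pm(1,1)$. We call the resulting path, and any translate of it, a \emph{skeleton}. It is self-avoiding, and the direction of the time $t$ can change only after a diagonal step.

For a path $\omega$ with these four steps, the \emph{duration} is the number of steps, and the \emph{width} is the oscillation of $z=y-pt$ along $\omega$. The \emph{arms} are the maximal pieces on which $t$ is monotone, and the \emph{length} of an arm is its duration. The \emph{weight} $w(\omega)$ is the product of a factor $p$ for each diagonal step and a factor $1-p$ for each flat step. A skeleton coding $n$ lattice steps has weight $\mu^{-n}$. If the initial direction and the arm lengths are fixed, then $w$ is a probability measure under which the steps are independent.

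An arm of a skeleton is \emph{lower} if $t$ increases along it, and \emph{upper} otherwise. These labels are kept when the path is reversed. A \emph{spiral} is a skeleton or a reversed skeleton which starts at the origin and has strictly increasing arm lengths. The empty path is allowed. The \emph{type} of a spiral consists of the direction and the label of its first arm.

We write $t_0,\dots,t_k$ for the times at which the arms begin and end, and $I_i$ for the closed interval with endpoints $t_{i-1}$ and $t_i$. A sequence of real times is called \emph{nested} if $I_1\subset\dots\subset I_k$ and $|I_1|>0$; its duration is $\sum|I_i|$. We describe the $i$-th arm by the linearly interpolated function $Y_i$ on $I_i$, equal to $z$ for an upper arm and to $-z$ for a lower arm.

\begin{lemma}\label{lem-struct}
1. Every skeleton consists of a spiral followed by a reversed spiral.

\noindent 2. In a spiral, $Y_i+Y_{i+1}>0$ on $I_i\setminus\{t_i\}$ and $Y_i<Y_{i+2}$ on $I_i$.

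\noindent 3. Conversely, a path from the origin with strictly increasing arm lengths and alternating labels is a spiral if $Y_i+Y_{i+1}>0$ on $I_i\setminus\{t_i\}$ and $Y_i+2\leq Y_{i+2}$ on $I_i$ for all $i$.
\end{lemma}

\begin{proof}
The difference of the heights of two arms changes by at most one per unit of time, so arms cannot cross without meeting. At a change of direction a diagonal step is followed by a flat one. Hence, of two consecutive arms, the upper one lies strictly above the lower one except at their common end.

Suppose that $|I_i|\geq|I_{i+1}|\leq|I_{i+2}|$. After its starting point, arm $i+2$ then lies strictly between arms $i$ and $i+1$ up to the time $t_i$, at which these two coincide. This is impossible. So the lengths increase strictly up to some arm and decrease strictly from the next arm on, which proves assertion 1. In a spiral we have $Y_{i+2}(t_i)>-Y_{i+1}(t_i)=Y_i(t_i)$, and assertion 2 follows.

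Under the hypotheses of assertion 3, traverse the path so that the lower arms go forward. The first inequality forces a diagonal step before each change of direction, so the two-step rules hold. At each time all lower arms lie strictly below all upper arms, apart from common ends. In the two-choice model, the extra vertex of a diagonal block lies one unit below a vertex of its arm if the arm is lower, and one unit above if it is upper. The margin $2$ therefore guarantees self-avoidance.
\end{proof}

By assertion 2, any two consecutive arms of a spiral enclose all earlier arms. Hence
\begin{equation}\label{enclose}
\text{the width of arms $i,i+1$ together equals the width of arms $1,\dots,i+1$.}
\end{equation}

\subsection{Technical results}
For a path with $q$ arms, we call a time \emph{$W$-crowded} if the heights of at least $q/2$ arms at that time lie in an interval of length $W$.

\begin{lemma}\label{lem-crowd}
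Fix a type and arm lengths $\ell_1<\dots<\ell_q\leq M$, with $q\geq16$.

\noindent 1. The spirals having at least $\ell_1/2$ integer $W$-crowded times in $I_1$ have total weight at most $M^{Cq}\exp(-cq^3\ell_1/W^2)$.

\noindent 2. The paths in which every two consecutive arms together have width at least $W$ have total weight at most $C^q\exp(-cqW^2/M)$.
\end{lemma}

\begin{proof}
In assertion 1 we may assume that $W\geq q/4$, since otherwise no time is crowded. Fix the heights of the arms at the left end of $I_1$; there are at most $(2M+1)^q$ choices. On $I_1$ we then have $q$ independent random walks, which must not meet in the interior of $I_1$. Put $b=\lceil(16W/q)^2\rceil$. At a crowded time there are at least $q/8$ disjoint pairs of walks at distance at most $16W/q$. These pairs meet during the next $b$ steps independently, each with probability at least $c$. We apply the strong Markov property at the first crowded time, then at the first crowded time at least $b$ steps later, and so on. At least $\ell_1/(2b)-2$ of these trials end in the interior of $I_1$, and each is survived with probability at most $e^{-cq}$.

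Assertion 2 follows from Hoeffding's maximal inequality, applied to $\lfloor q/2\rfloor$ disjoint pairs of consecutive arms.
\end{proof}

\begin{lemma}\label{lem-scales}
For $M\geq2$ and integers $j,q\geq1$, the spirals with $q$ arms, all of lengths in $(2^{-j}M,M]$, have total weight at most $M^{Cq}e^{-cq^2/j}$.
\end{lemma}

\begin{proof}
Fix the type and the lengths, in at most $4M^q$ ways. Suppose that $q'\geq32$ arms have lengths in a dyadic class $(\ell,2\ell]$, and put $W=\sqrt{q'\ell}$. If the first $\lfloor q'/2\rfloor$ of them have width at most $W$, we apply assertion 1 of Lemma \ref{lem-crowd} to these arms. Otherwise, by \eqref{enclose}, assertion 2 applies to the remaining ones. In both cases the class contributes at most $M^{Cq'}e^{-cq'^2}$, and this bound is trivial for $q'<32$. It remains to multiply over the $j$ classes and to use the Cauchy--Schwarz inequality.
\end{proof}

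Let $\W$ be the measure on tuples of independent two-sided Brownian motions of variance $p(1-p)$ whose values at time $0$ are distributed according to Lebesgue measure. It is invariant under the addition of constants and does not depend on the choice of the time origin. Let $\W^\circ$ be its variant in which $Y_1(0)=0$. Suppose that the starting points of all tuples in a set $B$ lie in a box of volume $\mathcal V$, and let $e$ be a tuple of functions vanishing at $0$, with Cameron--Martin norm $\|e\|$. The Cameron--Martin formula and H\"older's inequality give, for either measure,
\begin{equation}\label{CM}
\Big|\log^{1/2}\frac{\mathcal V}{\W(B+e)}-\log^{1/2}\frac{\mathcal V}{\W(B)}\Big|\leq\|e\|.
\end{equation}

We say that a tuple $(Y_1,\dots,Y_k)$ \emph{fits} a nested sequence $t_0,\dots,t_k$ if
\begin{equation}\label{fit}
Y_i\leq Y_{i+2}\ \text{ on }I_i\quad(i\leq k-2),\qquad Y_i(t_i)+Y_{i+1}(t_i)\leq0\quad(i\leq k-1).
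\end{equation}
Consecutive paths are thus allowed to cross before the prescribed time. From now on $N$ is a large real number, and
\[
L=\log N,\qquad \tau=N/L.
\]
Let $\mathcal B_k(N)$ be the set of $k$-tuples with $Y_2(0)\geq L^{10}/4$ which fit some nested sequence with $t_0=0$ and duration at most $N$.

\begin{lemma}\label{lem-transfer}
Let $2\leq k\leq L^3$.

\noindent 1. Let $\mathcal S$ be a set of spirals of one type, with $k$ arms and duration at most $2N$. Let $\mathcal S^*$ be the set of tuples which, for some $\omega\in\mathcal S$, fit the times of $\omega$ and are within $L^9$ of the arms of $\omega$ on the intervals $I_i$. Then $w(\mathcal S)\leq2N\,\W^\circ(\mathcal S^*)+e^{-L^4}$.

\noindent 2. If $w_0$ is the total weight of the spirals of any given type with duration at most $N$, then $\W^\circ(\mathcal B_k(N))\leq2w_0+e^{-L^4}$.
\end{lemma}

\begin{proof}
Consider the lattice analogue of $\W^\circ$: independent two-sided walks with Bernoulli$(p)$ steps, centred and given signs according to the labels, with counting measure on the starting points other than $Y_1(0)=0$. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, each walk can be coupled with a Brownian motion starting within distance $1$, so that the two differ by at most $L^5$ on $[-2N,2N]$ outside an event of probability $e^{-cL^5}$. Starting points bounded by $2N$ occupy a volume at most $e^{CL^4}$, so for them the coupling fails on a set of measure at most $e^{-2L^4}$. After the coupling, we add to the $i$-th path the integer
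\[
4(i-1)\lceil L^5\rceil-10\lceil L^8\rceil\mathbf 1_{\{i\text{ even}\}}.
\]
This preserves both measures. If the original tuple fits a nested sequence of duration at most $2N$, then the coupled and shifted tuple fits it as well, with margin at least $2$ in the first inequality of \eqref{fit}.

A spiral of $\mathcal S$ defines a cylinder set of lattice tuples whose measure is its weight. The times $t_1,\dots,t_{k-1}$ are determined by the tuple, since $t_i$ is the zero of $Y_i+Y_{i+1}$ nearest to $0$ on the appropriate side. So a tuple lies in at most $2N$ of these cylinders, and assertion 1 follows.

For assertion 2, we may prescribe the sign of $t_1$ at the cost of a factor $2$. On $\mathcal B_k(N)$ the starting points are nonnegative, and $Y_i(0)+Y_{i+1}(0)$ is at most the sum of the oscillations of the two paths on $[-N,N]$. By the Gaussian tail bound, the tuples with a starting point above $N$ have measure at most $e^{-2L^4}$. The others, when the coupling succeeds, are sent to lattice tuples which fit a sequence $(t_i)$ with margin $2$ and have $Y_2(0)>0$.

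For such a tuple let $t_i'$ be the zero of $Y_i+Y_{i+1}$ nearest to $0$ on the side of $t_i$. It is a nonzero integer with $|t'_i|\leq|t_i|$. The margin implies that $|t'_{i+2}|>|t'_i|$, and that $Y_i+Y_{i+1}>0$ between $0$ and $t'_{i-1}$. By Lemma \ref{lem-struct}, the first $k-1$ paths, cut at the times $t'_i$, form a spiral of duration at most $N$. The tuples leading to a given spiral have measure at most its weight, because the spiral determines the value of the last path at time $t'_{k-1}$.
\end{proof}

\section{Proofs for the length and the width}\label{sec-size}

\subsection{Auxiliary results}
Let $S(N)$ be the total weight of the spirals of duration at most $N$, and let $\Q_N=w/S(N)$ be the corresponding probability. Weights multiply under concatenation. So, for any set $\mathcal S$ of spirals and any $N'\leq N$,
\begin{equation}\label{removal}
\Q_N\big(\text{the last arms form a spiral of $\mathcal S$, the others have duration}\leq N'\big)\leq w(\mathcal S)\frac{S(N')}{S(N)}.
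\end{equation}

Given a spiral with $k$ arms, let $i_0$ be the first index $i$ with $Y_i(0)+Y_{i+1}(0)\geq L^{10}$, or $i_0=k$ if there is none. Cut the spiral at the point where arm $i_0$ visits time $0$. The first part is the \emph{core}. The second part, translated to the origin, is a spiral which we call the \emph{remainder}.

\begin{lemma}\label{lem-core}
The set of all cores has total weight at most $N$. Moreover, outside an event of $\Q_N$-probability $e^{-L^{5/4}}$, both the spiral and its remainder have between $cL^2$ and $CL^2$ arms.
\end{lemma}

\begin{proof}
We first show that $S(N)\geq e^{cL^3}$. Let $r=\ee L$, $k=\lfloor rL/4\rfloor$ and
\[
T_i=\sqrt Ne^{i/r},\qquad x_i=\sqrt{rT_i},\qquad f_i(t)=x_i\big(1-2|t|/T_i\big)+(-1)^ix_1 .
\]
We have $f_{i+2}-f_i\geq x_i/r$, and $f_i+f_{i+1}\leq-x_i$ at the times $\pm T_i$. Therefore a tuple with $|Y_i-f_i|\leq x_i/(4r)$ on $[-T_i,T_i]$ for all $i$ fits the times $t_i=(-1)^iT_i$, $i\geq1$, and belongs to $\mathcal B_k(N)$. A Brownian motion started in the middle half of such a tube stays in it with probability at least $e^{-Cr}$. Since $x_i/(4r)\geq N^{1/5}$, we get $\W^\circ(\mathcal B_k(N))\geq N^{(k-1)/5}e^{-Crk}\geq e^{cL^3}$ for small $\ee$. Lemma \ref{lem-transfer} gives the claim.

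The spirals with $k$ arms have weight at most $4N^k$, so those with $k\leq cL^2$ are negligible when $c$ is small. By Lemma \ref{lem-scales}, those with $k\geq CL^2$ have weight at most $e^{-L^3}$.

Put $g=L^{10}$. A core consists of $i_0-1$ half-turns, the $i$-th of which runs from time $0$ to $t_i$ and back. Each half-turn is a pair of walks started at a distance less than $g$ and stopped at their first meeting. The total weight of such half-turns is at most $g$. The weight of those with $|t_i|\geq g^8$ is at most $Cg^{-2}$, since walks at distance $d$ fail to meet by time $T$ with probability at most $Cd/\sqrt T$. If $|I_i|\geq2g^8$, then $|t_{i-1}|$ or $|t_i|$ is at least $g^8$, so the half-turns $i-1$ and $i$ together have weight at most $C/g$. For the arms shorter than $2g^8$ we use Lemma \ref{lem-scales}. Altogether,
\[
\sum_{\text{cores}}e^{i_0}w\leq Cg\exp(C\log^3g)\sum_{j\geq0}(Ce^2/g)^j\leq N .
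\]
This proves the first assertion, and it also gives $\Q_N(i_0>L^{3/2})\leq Ne^{-L^{3/2}}$.
\end{proof}

In particular, the remainders of a set $E$ of spirals have total weight at least $w(E)/N$.

\begin{lemma}\label{lem-ratio}
Each type carries a weight at least $N^{-C}S(N)$, and for $\lambda\in[1/2,1]$,
\begin{equation}\label{ratio}
N^{-C}\lambda^{CL^2}\leq S(\lambda N)/S(N)\leq N^C\lambda^{cL^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-core}, there is a set $\mathcal S$ of remainders of one type, with a common number $k\in[cL^2,CL^2]$ of arms, such that $w(\mathcal S)\geq N^{-2}S(N)$. By Lemma \ref{lem-transfer}, $\W^\circ(\mathcal S^*)\geq N^{-4}S(N)$, and $Y_2(0)\geq L^{10}/2$ on $\mathcal S^*$. For $\lambda\in[1/2,2]$, the map $Y\mapsto\sqrt\lambda\,Y(\cdot/\lambda)$ sends $\mathcal S^*$ into $\mathcal B_k(\lambda N)$ and multiplies the measure by $\lambda^{(k-1)/2}$. Thus the spirals of any given type with duration at most $\lambda N$ have weight at least $N^{-5}\lambda^{(k-1)/2}S(N)$. We apply this with $\lambda=1$, with $\lambda\leq1$, and with $(\lambda N,1/\lambda)$ in place of $(N,\lambda)$.
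\end{proof}

\begin{proposition}\label{prop-single}
For any $A>0$ there exists $R>1$ such that the following event $\mathcal G$ satisfies $\Q_N(\mathcal G)\geq1-N^{-A}$:
\begin{enumerate}
\item[(i)] the duration is at least $N-R\tau$, and every arm has length at most $R\tau$;
\item[(ii)] the width is at most $R\sqrt N$;
\item[(iii)] for every $j\geq1$, at most $RjL$ arms are longer than $2^{-j}R\tau$.
\end{enumerate}
Moreover, there exists $c>0$ such that, for each fixed small $\delta>0$, the following holds on $\mathcal G$ outside an event of probability $e^{-cL^2}$:
\begin{enumerate}
\item[(iv)] at least $cL\log(1/\delta)$ arms are longer than $\delta\tau$;
\item[(v)] for every function $g$, the sum of $(y-g(t))^2$ over the vertices $(t,y)$ is at least $cN^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{ratio}, $S(N-R\tau)\leq N^{C-cR}S(N)$. This gives (i), where for the second part we apply \eqref{removal} to the last arm. By \eqref{enclose}, the width of the spiral is that of its last two arms. Pairs of arms of lengths at most $R\tau$ and width above $R'\sqrt N$ have weight at most $CN^2\exp(-cR'^2L/R)$. This gives (ii) after an increase of $R$. By Lemma \ref{lem-scales}, $q\geq CjL$ arms with lengths in $(2^{-j}R\tau,R\tau]$ have weight at most $e^{-qL}$. Summing over $q$ and $j$ in \eqref{removal} gives (iii).

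By (iii), for small $\delta$ the arms of length at most $\delta\tau$ have total duration at most $C\delta\log(1/\delta)N\leq\sqrt\delta N$. By \eqref{removal} and an iteration of \eqref{ratio}, the probability that $\mathcal G$ holds and exactly $q$ arms are longer than $\delta\tau$ is at most $4N^q\delta^{cL^2}$. This proves (iv).

For (v), fix $\delta$ such that, under (iv), the last $q=\lfloor L\rfloor$ arms are longer than $\delta\tau$. Suppose that the sum in (v) is at most $\ee^2N^2$, and put $W=2\sqrt{\ee N}$. A time which is covered by these $q$ arms and is not $W$-crowded for them contributes at least $q\ee N/2$ to the sum. There are thus at most $3\ee\tau$ such times. If $\ee\leq\delta/6$, then Lemma \ref{lem-crowd} and \eqref{removal} bound the probability by $\exp(CL^2-c\delta L^2/\ee)$. It suffices to take $\ee$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm-size}}
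Let $\omega_1,\omega_2$ be the two spirals of $\gamma$ given by Lemma \ref{lem-struct}, and let $D_1,D_2$ be their durations. Put
\[
D=n/v,\qquad Z=\max_{0\leq N\leq D}S(N)S(D-N).
\]
A path of duration $d$ codes $vd$ lattice steps on average. By Lemma \ref{lem-scales}, we may restrict attention to spirals with at most $C\log^2n$ arms, for which there are $e^{O(\log^3n)}$ choices of the lengths. By Hoeffding's inequality, the spirals and pairs of spirals whose number of steps deviates from its mean by more than $n^{2/3}/2$ then have weight at most $\exp(-cn^{1/3})$. The directed walks alone give $c_n\mu^{-n}\geq c$. Consequently, $|D_1+D_2-D|\leq n^{2/3}$ with overwhelming probability.

\emph{Lower bound for $c_n$.} Let $N_1+N_2\leq D-2n^{2/3}$. Take a spiral of duration at most $N_1$ which is a skeleton, and a spiral of duration at most $N_2$ which is a reversed skeleton. Using the symmetry $(t,y)\mapsto(-t,-y)$, we may assume that both have a lower last arm. Apart from a negligible weight, they code at most $n$ steps together. Concatenate the first spiral, a forward piece which brings the number of steps to $n$, and the reversal of the second spiral. The three parts occupy time intervals with disjoint interiors, so the result is a skeleton. The forward pieces have total weight at least $c$, and each walk is obtained at most $(n+1)^2$ times. By Lemma \ref{lem-ratio}, $c_n\mu^{-n}\geq n^{-C}S(N_1)S(N_2)$.

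By \eqref{ratio}, changing the larger of $N_1,N_2$ by $O(n^{2/3})$ changes this product by a factor at most $n^C$. Hence $c_n\mu^{-n}\geq n^{-C}Z$. It follows that, whenever $|N_1+N_2-D|\leq n^{2/3}$, for $i=1,2$ and any set $E$,
\begin{equation}\label{reduction}
\PP_n(D_1=N_1,\,D_2=N_2,\,\omega_i\in E)\leq n^C\,\frac{S(N_1)S(N_2)}{Z}\,\Q_{N_i}(E)\leq n^{2C}\Q_{N_i}(E).
\end{equation}

\emph{End of the proof.} We have $Z\geq S(D/2)^2$. By \eqref{ratio}, the fraction in \eqref{reduction} is therefore at most $e^{-\log^2n}$ if $N_1$ or $N_2$ is below $cn$, for a small enough $c$. So $D_1,D_2\geq cn$ with overwhelming probability. By \eqref{reduction} and Proposition \ref{prop-single}, applied with a sufficiently large exponent, both spirals satisfy (i)--(v) with probability at least $1-n^{-A}$.

The coordinate along $\mathbf e^\perp$ is a multiple of $z$, and the coordinate along $\mathbf e$ equals $\kappa vt+O(|z|)$. So (i) and (ii) give the two upper bounds. By (iv), a positive proportion of the vertices lie on arms of length at least $cn/\log n$, which gives the lower bound for $R_\parallel$. The principal axis of the walk then makes an angle $O(n^{-1/2}\log n)$ with $\mathbf e$, and so it is the graph of an affine function $y=g(t)$ of bounded slope. Since $R_\perp^2$ is the mean square distance to this axis, (v) gives $R_\perp^2\geq cn$. \qed

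\section{Proof of the limit shape theorem}\label{sec-shape}

In this section time is measured in units of $\tau$ and height in units of $\sqrt{p(1-p)\tau}$; durations are still given in the original units. Let $\M$ be the analogue of $\W$ for standard Brownian motions. For $m=O(L)$ paths, the change of units gives
\begin{equation}\label{units}
\W=\exp\big(mL/2+o(L^2)\big)\,\M .
\end{equation}
The \emph{profile} of a nested sequence is the function $(2L)^{-1}\sum_i\mathbf 1_{I_i}$. We write $u_\omega$ for the profile of a spiral $\omega$, so that the duration of $\omega$ is $2N\int u_\omega$. The main step is the following statement.

\begin{proposition}\label{prop-profile}
Let $u_*(t)=\frac1{2\pi^2}G\big(\frac{|t|}{2\pi}\big)$. Then $\Q_N(\|u_\omega-u_*\|_1>\ee)=O(N^{-A})$ for all $\ee,A>0$. Moreover, locally uniformly in $\lambda>0$,
\begin{equation}\label{sharp-ratio}
\log\frac{S(\lambda N)}{S(N)}=\Big(\frac{\log\lambda}{4\pi^2}+o(1)\Big)L^2 .
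\end{equation}
\end{proposition}

\subsection{The energy of nested Brownian paths}
For a bounded unimodal function $u$ with compact support, which attains its maximum on an interval of positive length, set
\begin{equation}\label{energy}
\En(u)=-\iint\log|s-t|\,du(s)\,du(t)=\frac12\iint\Big(\frac{u(s)-u(t)}{s-t}\Big)^2ds\,dt\in[0,\infty].
\end{equation}
Both expressions equal $\frac12\int|\xi||\hat u(\xi)|^2d\xi$. Given a nested sequence $t_0,\dots,t_m$ and $\eta>0$, we define two sets of $m$-tuples which fit it:
\begin{itemize}
\item $K^+(\eta)$, by the conditions $Y_i+Y_{i+1}\geq-\eta\sqrt L$ and $|Y_i|\leq L^2$ on $I_i$;
\item $K^-(\eta)$, by the conditions $Y_i\geq-\eta\sqrt L$ on $I_i$ and $Y_i\leq0$ at both ends of $I_i$.
\end{itemize}

\begin{lemma}\label{lem-energy}
Consider nested sequences depending on $L\to\infty$, such that $m=O(L)$, the times are bounded, $|I_1|$ is bounded away from $0$, and the profiles converge in $L^1$ to $u$. Then
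\[
\lim_{\eta\to0}\limsup_{L\to\infty}\frac{\log\M(K^+(\eta))}{L^2}\leq-\En(u)\leq\inf_{\eta>0}\liminf_{L\to\infty}\frac{\log\M(K^-(\eta))}{L^2}.
\]
\end{lemma}

\begin{proof}
We place the time origin at the midpoint of $I_1$.

\emph{Nested excursions.} For $q$ paths which are positive at time $0$, let $-\alpha_j<0<\beta_j$ be the zeros of the $j$-th path nearest to the origin. Consider the event that each of the excursions between these zeros lies below the next one. Let $h_x$ be the density of the hitting time of $0$ from $x$. By the Karlin--McGregor formula \cite{KM}, paths started from $x_1<\dots<x_q$ are absorbed at $0$, without meeting, at times $\beta_1<\dots<\beta_q$ with density $\det[h_{x_i}(\beta_j)]$. We have $\int_0^\infty h_x(\alpha)h_x(\beta)\,dx=(8\pi)^{-1/2}(\alpha+\beta)^{-3/2}$. By Andr\'eief's identity, the $\M$-density of $(\alpha,\beta)$ on our event is therefore
\[
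P_q(\alpha,\beta)=(8\pi)^{-q/2}\det\big[(\alpha_i+\beta_j)^{-3/2}\big].
\]
We use the formula of Gross and Richards \cite{GR}: for $\theta>0$ and increasing positive $\alpha$ and $\beta$, regarded on the right as diagonal matrices,
\[
\det\big[(\alpha_i+\beta_j)^{-\theta}\big]=\prod_{j=0}^{q-1}\frac{(\theta)_j}{j!}\prod_{i<j}(\alpha_j-\alpha_i)(\beta_j-\beta_i)\int_{U(q)}\det(\alpha+U\beta U^*)^{1-q-\theta}\,dU .
\]
Comparing $\theta=3/2$ with Cauchy's determinant $\theta=1$, we obtain, for $\alpha_i,\beta_j$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{cauchy}
P_q(\alpha,\beta)=d_q\,e^{O(q)}\,\frac{\prod_{i<j}(\alpha_j-\alpha_i)(\beta_j-\beta_i)}{\prod_{i,j}(\alpha_i+\beta_j)},
\end{equation}
where $d_q=\prod_{j<q}(3/2)_j/j!$ is nondecreasing and $\log d_q=O(q\log q)$.

\emph{Upper bound.} Put $a=\eta\sqrt L$. The starting points occupy a volume $e^{o(L^2)}$, so we may discard events of probability $e^{-cL^{9/4}}$. In this way we assume that each path oscillates by at most $a$ on every interval of length $L^{-3/2}$.

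For $j<m/2$, consider the pair $(U_j,U_j')=(Y_{2j-1},Y_{2j})$ on $J_j=I_{2j-1}$. The sum $U_j+U_j'$ is nonpositive at $t_{2j-1}$. At $t_{2j-2}$ it is at most $Y_{2j}+Y_{2j+1}$, and the latter sum is nonpositive at $t_{2j}$. For all but $O(\sqrt L)$ indices we have $|t_{2j}-t_{2j-2}|\leq L^{-1/2}$. For these indices the increments of $Y_{2j}+Y_{2j+1}$ between the two times are independent, and each exceeds $a$ with probability at most $e^{-cL^{3/2}}$. So we may assume that at most $L^{3/4}$ of them do. We delete the exceptional pairs and the unpaired paths, which costs a factor $e^{o(L^2)}$ for the choice of their indices and starting points, and we renumber the other pairs. Each of the families $(U_j)$ and $(U_j')$ is now ordered, and
\[
U_j+U_j'\geq-a\ \text{ on }J_j,\qquad U_j+U'_j\leq a\ \text{ at both ends of }J_j .
\]

Let $j(t)$ be the least $j$ with $t\in J_j$. There is an integer-valued step function $\chi$ with $|\chi(t)-U_{j(t)}(t)|\leq2a$, which changes value only on $L^{-3/2}\mathbb Z$ and at the ends of the $J_j$. The number of possible $\chi$ is $e^{o(L^2)}$. Let $\mathcal C(\chi)$ be the convex set of ordered families with $|U_j|\leq L^2$ and $U_j\geq\chi-4a$ on $J_j$, and with $U_j\leq\chi+4a$ at the ends of $J_j$. Then $U\in\mathcal C(\chi)$ and $U'\in\mathcal C(-\chi)$. Since $\frac12(\mathcal C(\chi)+\mathcal C(-\chi))\subset\mathcal C(0)$, the Pr\'ekopa--Leindler inequality \cite{Pre}, applied to the finite-dimensional marginals, gives
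\[
\M(\mathcal C(\chi))\,\M(\mathcal C(-\chi))\leq\M(\mathcal C(0))^2 .
\]

To the $j$-th path of a family in $\mathcal C(0)$ we add $4a-8a(1-\operatorname{dist}(t,\partial J_j)/\eta)_+$. This preserves the order, and apart from the constant $4a$ it is a shift of norm $O(\sqrt\eta L)$. Up to a null set, the shifted paths form nested excursions whose zeros are within $\eta$ of the ends of the $J_j$. We apply \eqref{cauchy}, bounding each factor of the numerator by $2\eta$ plus the distance between the corresponding ends. The logarithmic kernels are then bounded and continuous. Letting $L\to\infty$ and then $\eta\to0$, we see by monotone convergence and \eqref{CM} that the upper limit of $L^{-2}\log\M(\mathcal C(0))$ is at most $-\En(u)/2$.

\emph{Lower bound.} We may assume that $\En(u)<\infty$. Let $\eta'>0$, and move each $t_i$ away from the origin by $\eta'(i+1)/m$. We require the odd paths to form nested excursions, the zeros of $Y_i$ lying within $L^{-2}$ of the moved points $t_{i-1}$ and $t_i$. We require the same of the even paths. In either family, two zeros on the same side, attached to $t_i$ and $t_j$, are at distance at least $|t_i-t_j|+\eta'|i-j|/(2m)$. In the logarithm of \eqref{cauchy}, the pairs with $|i-j|\leq\theta m$ therefore contribute at least $-C\theta\log(1/(\theta\eta'))L^2$. For the other pairs we use the continuous kernel $\log(|s-t|+\theta\eta'/2)\geq\log|s-t|$. Letting $L\to\infty$ and then $\theta\to0$, we find that each family has measure at least $\exp(-L^2(\En(u)/2+C\eta'))$.

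Given the zeros, we bound the probability that $Y_i>\eta\sqrt L$ at an end of $I_i$ by dropping all order constraints on this path. By \eqref{cauchy} and the spacing of the zeros, deleting one excursion multiplies $P_q$ by at most $(C/\eta')^{2q}$. At distance at most $3\eta'$ from its end, a free excursion exceeds $\eta\sqrt L$ with probability at most $Ce^{-c\eta^2L/\eta'}$. For small $\eta'$ the product of these two bounds is exponentially small in $L$. Hence, with conditional probability tending to one, all paths are at most $\eta\sqrt L$ at the ends of their intervals. Subtracting $\eta\sqrt L$ from every path, we obtain a tuple in $K^-(\eta)$. It remains to let $\eta'\to0$.
\end{proof}

We shall need one explicit energy. Since $\int_\R(\log|x|)^2(1-x)^{-2}dx=\pi^2$, passing to logarithmic variables in \eqref{energy} gives, uniformly in $T>0$,
\begin{equation}\label{log-energy}
\En\big(\Lambda\wedge\log_+(T/|\cdot|)\big)=\pi^2\Lambda+O(1),\qquad\Lambda\to\infty .
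\end{equation}

\begin{lemma}\label{lem-insert}
For each fixed large $\Lambda$,
\[
\log S(N)-\log S(e^{-\Lambda}N)\geq\Big(\frac{\Lambda}{4\pi^2}-C\sqrt\Lambda\Big)L^2 .
\]
\end{lemma}

\begin{proof}
Take the remainders of the spirals in the event $\mathcal G$ with $A=1$. Prolong their last arms up to the lattice time $\pm\lceil R\tau\rceil$ by pieces of width at most $\sqrt N$. By Lemmas \ref{lem-core} and \ref{lem-transfer}, we obtain, for some $k\leq CL^2$, a set $\mathcal S^*$ of $k$-tuples with $\W^\circ(\mathcal S^*)\geq N^{-C}S(N)$. On this set the time $t_k$ is deterministic, and $Y_i\leq H\sqrt L$ on $I_i$ for a constant $H$.

Let $e$ be the even function which equals $(H+3)\sqrt L$ on $[0,2R]$, vanishes on $[\Lambda R,\infty)$ and is linear in between. Move $t_k$ outwards to $\pm\Lambda R$, and require that $Y_k\leq e-\sqrt L$ on the enlarged interval $I_k$. By the Markov property, this costs a factor $e^{-O(L)}$.

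Put $\rho=1/(2\pi^2)$. We append $m=\lfloor2\rho\Lambda L\rfloor$ times of alternating signs, with $|t_{k+i}|=\Lambda Re^{i/(2\rho L)}$. As new paths we take a tuple of the set $K^-(1)$ associated with $t_k,\dots,t_{k+m}$, and we add $e$ to each of them. The complete tuple fits the complete sequence, and so it belongs to $\mathcal B_{k+m}(C\Lambda e^\Lambda N)$.

By Lemma \ref{lem-energy} and \eqref{log-energy}, $\M(K^-(1))\geq\exp(-(\pi^2\rho^2\Lambda+C)L^2)$. Starting points above $L^2$ contribute a negligible amount to this measure. The nonconstant part of the shift has squared norm at most $CmL/\Lambda\leq CL^2$. Now \eqref{CM}, \eqref{units} and Lemma \ref{lem-transfer} give
\[
\log S(C\Lambda e^\Lambda N)\geq\log S(N)+\big((\rho-\pi^2\rho^2)\Lambda-C\sqrt\Lambda\big)L^2 .
\]
We have $\rho-\pi^2\rho^2=1/(4\pi^2)$, and by \eqref{ratio} the removal of the factor $C\Lambda$ costs $O(L^2\log\Lambda)$.
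\end{proof}

\subsection{Variations of the profile}
Fix $A$ and the corresponding event $\mathcal G$. We call $u$ an \emph{accumulation profile} if, along some sequence $N\to\infty$, there are sets $E_N\subset\mathcal G$ with
\[
\Q_N(E_N)\geq N^{-O(1)}\qquad\text{and}\qquad\sup_{\omega\in E_N}\|u_\omega-u\|_1\to0 .
\]
In the next three lemmas $u$ is such a profile, and $N$ runs through its sequence. We remove from $E_N$, without further comment, events whose probability is smaller than any power of $N$. The function $u$ is monotone on each side of $0$. By Proposition \ref{prop-single}, it vanishes outside $[-R,R]$, and
\begin{equation}\label{apriori}
\textstyle\int u=1/2,\qquad u(t)\leq C\log(2R/|t|)\quad\text{for }|t|\leq R .
\end{equation}

For a fixed $h\geq1$ put $m=2\lfloor hL\rfloor$. We call the last $m$ arms \emph{outer} and the others \emph{inner}. The profile of the outer arms converges to $u\wedge h$. By (iv), their lengths are bounded away from zero, so Lemma \ref{lem-energy} applies to them.

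We shall round times towards $0$ to multiples of $L^{-40}$. The times of $O(L)$ arms then take $e^{o(L^2)}$ possible values. In the applications of Lemma \ref{lem-transfer} we may assume that each Brownian path oscillates by at most $L^{-17}$ on every subinterval of $[-R,R]$ of length $L^{-40}$, because the exceptions have measure at most $e^{-L^5}$.

\begin{lemma}\label{lem-upper}
For $h\geq1$ and $\theta>2\int(u-h)_+$,
\begin{equation}\label{upper}
\log S(N)-\log S(\theta N)\leq\big(h-\En(u\wedge h)+o(1)\big)L^2 .
\end{equation}
In particular, $\En(u\wedge h)\leq h$, and $u(t)\to\infty$ as $t\to0$ from either side.
\end{lemma}

\begin{proof}
Cut $\omega\in E_N$ at the point where its last inner arm visits time $0$. The initial parts have total weight at most $CS(\theta N)$. The terminal parts are spirals with $m+1$ arms. Fix their type and their rounded times, apply assertion 1 of Lemma \ref{lem-transfer}, forget the first path and subtract $1$ from the others. For every $\eta>0$, the resulting tuples belong to the set $K^+(\eta)$ associated with the rounded times. Thus \eqref{upper} follows from Lemma \ref{lem-energy} and \eqref{units}.

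The choice $\theta=1$ gives $\En(u\wedge h)\leq h$. A function of finite energy has no jumps, and the maximum of $u\wedge h$ is $h$. Hence $u(0\pm)\geq h$ for every $h$.
\end{proof}

Let $f\in C_c^\infty(\R\setminus\{0\})$, let $\psi_r$ be the flow of the vector field $f$, and put $u_r=u\circ\psi_r^{-1}$. We only consider values of $r$ so small that $1/4\leq\psi_r'\leq4$. Define
\[
\Gamma(r)=\iint u(s)u(t)\,\partial_s\partial_t\log\frac{\psi_r(s)-\psi_r(t)}{s-t}\,ds\,dt .
\]
The kernel is smooth. By \eqref{energy} and an integration by parts,
\begin{equation}\label{gamma}
\Gamma(r)=\lim_{h\to\infty}\big(\En(u\wedge h)-\En(u_r\wedge h)\big),\qquad \En(u_r\wedge h)\leq Ch .
\end{equation}
The next lemma is the central point of the proof. It shows that the inner arms do not affect the response of the spiral to a change of time.

\begin{lemma}\label{lem-vary}
For any $\lambda>2\int u_r$, we have $\log S(\lambda N)-\log S(N)\geq(\Gamma(r)-o(1))L^2$.
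\end{lemma}

\begin{proof}
\emph{The inner arms are small.} By (iii), all arms except the last $m/2$ have lattice length at most $\ell=Ce^{-ch}\tau$. Suppose that the inner arms have lattice width above $C'\sqrt{\ell L}$. By \eqref{enclose}, assertion 2 of Lemma \ref{lem-crowd} then applies to the first $m/2$ outer arms. For large $C'$, \eqref{removal} shows that this has probability at most $e^{-mL}$. So, for large $h$, we may assume that in the new units the inner arms have width at most $\Delta/2$, where $\Delta=e^{-ch}\sqrt L$, and that they lie in a neighbourhood of $0$ on which $f$ vanishes. Fix $\eta\in(0,e^{-ch})$.

\emph{Passage to Brownian motion.} We pass to the remainders of the spirals of $E_N$. Choose a multiple $b$ of $L^{-40}$ in $[1/(2L),1/L]$, and round the times of modulus at least $b$, leaving the others unchanged. The sequence remains nested. By Lemma \ref{lem-upper}, the last $m+3$ times are among those rounded. We fix their rounded values, the type and the number $k$ of arms, at the cost of a factor $e^{o(L^2)}$.

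Apply assertion 1 of Lemma \ref{lem-transfer}, and subtract $L^{-15}(|t|\wedge R)$ from every path. The tuples now fit the rounded sequence. This shift has norm $O(L^{-14})$, and the starting points occupy a volume $e^{O(L^3)}$. By \eqref{CM}, the resulting set has $\W^\circ$-measure at least $S(N)e^{-o(L^2)}$.

Renumber the paths so that the outer ones are $Y_1,\dots,Y_m$. The fixed times are then $t_{-2},\dots,t_m$. Let $\mathcal J$ be the following event for the inner paths: the second of them starts at a lattice height at least $L^{10}/2$; they fit their part of some nested sequence, of duration at most $N$, which starts at $0$ and ends with the fixed times; and $|Y_i|\leq\Delta$ on $I_i$ for $i=-1,0$. For $\varphi=(\varphi_1,\varphi_2,\varphi_3)$, let $K^\varphi$ be the set of outer tuples which fit $t_0,\dots,t_m$, satisfy $Y_i+Y_{i+1}\geq-\eta\sqrt L$ on $I_i$, and obey
\begin{equation}\label{obstacle}
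Y_1\geq\varphi_1\ \text{ on }I_{-1},\qquad Y_2\geq\varphi_2\ \text{ on }I_0,\qquad Y_1(t_0)\leq\varphi_3 .
\end{equation}
We have shown that
\begin{equation}\label{hybrid}
\int_{\mathcal J}\W(K^\varphi)\,d\W^\circ\geq S(N)e^{-o(L^2)},\qquad\text{where }\varphi=(Y_{-1},Y_0,-Y_0(t_0)).
\end{equation}

\emph{Change of time.} Define $\Psi_r$ by $(\Psi_rY)(\psi_r(t))=\sqrt{\psi'_r(t)}\,Y(t)$, and put $V^\varphi_r=\M(\Psi_rK^\varphi)$. The tuples of $\Psi_rK^\varphi$ are those which fit the times $\psi_r(t_i)$, obey \eqref{obstacle}, and satisfy a time-dependent lower bound on $Y_i+Y_{i+1}$ with values in $[-2\eta\sqrt L,-\eta\sqrt L/2]$. We claim that, uniformly over $\varphi$ with components bounded by $\Delta$,
\begin{equation}\label{locality}
V_r^\varphi\geq V_0^\varphi\,\frac{V_r^{*}}{V_0^{*}}\,\exp(-Che^{-ch}L^2),
\end{equation}
where the star refers to $\varphi=(-\Delta,-\Delta,\Delta)$. We may assume that $V_0^\varphi>0$. Let $\mathbb E^\varphi_r$ be the expectation under the normalized restriction of $\M$ to $\Psi_rK^\varphi$, and let $\|Y_i\|$ be the supremum of $|Y_i|$ on its interval.

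On $\Psi_rK^\varphi$ we have $Y_i(0)\geq-\Delta$, while $Y_i(0)+Y_{i+1}(0)$ is at most the sum of the oscillations of the two paths. The oscillations are independent and have Gaussian tails. Therefore
\begin{equation}\label{moment}
\int_{\Psi_rK^\varphi}\exp\Big(c\sum_i\|Y_i\|^2\Big)d\M\leq e^{ChL^2}.
\end{equation}
For one path on $[a,b]$, put $\sigma=\psi_r''/(2\psi_r')$. The image of $\M$ under $\Psi_r^{-1}$ is a diffusion with drift $-\sigma Y$. By the formulas of Girsanov and It\^o, its density with respect to $\M$ is
\[
\big(\psi_r'(a)\psi_r'(b)\big)^{1/4}\exp\Big(\frac12\int_a^b(\sigma'-\sigma^2)Y^2dt-\frac12\big[\sigma Y^2\big]_a^b\Big).
\]
We use the flow property and differentiate, which is justified by \eqref{moment}. With $[a_i,b_i]=\psi_r(I_i)$, this gives
\begin{equation}\label{ward}
\frac{d}{dr}\log V^\varphi_r=\frac14\sum_{i=1}^m\Big(f'(a_i)+f'(b_i)+\mathbb E_r^\varphi\Big(\int_{a_i}^{b_i}f'''Y_i^2\,dt-\big[f''Y_i^2\big]_{a_i}^{b_i}\Big)\Big).
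\end{equation}

\emph{Monotonicity.} In the variables $z_i=(-1)^iY_i$, the conditions \eqref{obstacle} are bounds on single values. All other conditions defining $\Psi_rK^\varphi$ are bounds on differences $z_i(t)-z_j(t)$, and they do not depend on $\varphi$. Impose the conditions only on a finite set of times containing $0$ and all endpoints. If $d_1$ and $d_2$ are the resulting densities for two systems of bounds on single values, the second system being the larger, then
\[
d_1(z\wedge z')\,d_2(z\vee z')\geq d_1(z)\,d_2(z').
\]
By the Holley--Preston inequality \cite[Theorem 2.2]{KR}, the second law stochastically dominates the first. This passes to the limit as the set of times becomes dense.

Adding $2\Delta$ to all $z_i$ turns the starred bounds into bounds which are at least those given by $\varphi$. Subtracting $2\Delta$ turns them into bounds which are at most those given by $\varphi$. These translations preserve $\M$ and all differences. Hence corresponding quantiles of $Y_i(t)$ under $\mathbb E_r^\varphi$ and under $\mathbb E_r^*$ differ by at most $2\Delta$, and
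\begin{equation}\label{quantile}
\big|\mathbb E^\varphi_rY_i(t)^2-\mathbb E^*_rY_i(t)^2\big|\leq4\Delta\,\mathbb E_r^*\|Y_i\|+4\Delta^2 .
\end{equation}

The set $\Psi_rK^*$ contains the set $K^-(\eta/4)$ associated with the times $\psi_r(t_i)$. By Lemma \ref{lem-energy},
\begin{equation}\label{Vstar}
\log V_r^*\geq-\big(\En(u_r\wedge h)+o(1)\big)L^2 .
\end{equation}
The lemma also applies when $r$ runs through a convergent sequence. By \eqref{gamma}, it follows that $\log V_r^*\geq-ChL^2$ uniformly in $r$. Jensen's inequality and \eqref{moment} then give $\sum_i\mathbb E_r^*\|Y_i\|^2\leq ChL^2$, whence $\sum_i\mathbb E_r^*\|Y_i\|\leq ChL^{3/2}$. By \eqref{ward} and \eqref{quantile}, the derivatives of $\log V_r^\varphi$ and $\log V_r^*$ differ by at most $Ch\Delta L^{3/2}$. Integration in $r$ proves \eqref{locality}.

\emph{Conclusion.} By \eqref{moment}, $K^*$ is contained in $K^+(\eta)$ up to a set of measure $e^{-cL^4}$. So Lemma \ref{lem-energy} gives $\log V_0^*\leq(-\En(u\wedge h)+1/h)L^2$ if $\eta$ is small. Inner paths from $\mathcal J$, together with outer paths from $\Psi_rK^\varphi$, fit a sequence of duration at most
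\[
N+2N\int(u_r-u)+o(N)\leq\lambda N .
\]
They thus form a tuple of $\mathcal B_k(\lambda N)$. Combining assertion 2 of Lemma \ref{lem-transfer} with \eqref{hybrid}, \eqref{locality} and \eqref{Vstar}, we get
\[
\log\frac{S(\lambda N)}{S(N)}\geq\Big(\En(u\wedge h)-\En(u_r\wedge h)-\frac1h-Che^{-ch}-o(1)\Big)L^2 .
\]
We let $h\to\infty$ and use \eqref{gamma}.
\end{proof}

\begin{lemma}\label{lem-identify}
We have $u=u_*$. Moreover, $\Gamma'(0)=\frac1{2\pi^2}\int f'u_*$ for every $f$.
\end{lemma}

\begin{proof}
\emph{The loop equation.} At $r=0$ the derivative of $\int u_r$ is $\int f'u$, and the derivative of $\Gamma$ is
\[
\mathcal D(f)=\iint u(s)u(t)\,\partial_s\partial_t\frac{f(s)-f(t)}{s-t}\,ds\,dt .
\]
If $\int f'u<0$, then Lemma \ref{lem-vary} applies with $\lambda=1$ for small $r>0$, and so $\mathcal D(f)\leq0$. Both functionals are linear in $f$, and the first is not identically zero. Hence there exists $\ee\geq0$ such that
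\begin{equation}\label{loop}
\mathcal D(f)=\ee\int f'u\qquad\text{for all }f\in C_c^\infty(\R\setminus\{0\}).
\end{equation}
The kernel of $\mathcal D$ equals $\int_0^1\theta(1-\theta)f'''(\theta s+(1-\theta)t)\,d\theta$. If $f$ is smooth and $f(t)=O(t^3)$ at $0$, then cutting $f$ off near $0$ keeps $f'''$ bounded. By dominated convergence, \eqref{loop} extends to all such $f$.

For $\zeta\notin\R$ take $f(t)=(\zeta-t)^{-1}-\zeta^{-1}-t\zeta^{-2}-t^2\zeta^{-3}$, and put $F(\zeta)=\int u(t)(\zeta-t)^{-2}dt$. Since $\mathcal D$ vanishes on quadratic polynomials, we obtain
\[
F(\zeta)^2=\ee\Big(F(\zeta)-\frac1{2\zeta^2}-\frac2{\zeta^3}\int tu(t)\,dt\Big).
\]
As $F\not\equiv0$, we have $\ee>0$. By \eqref{apriori}, $|F(iy)|\leq Cy^{-1}\log(1/y)$ for small $y>0$, which forces $\int tu(t)\,dt=0$. Since $F$ vanishes at infinity,
\[
F(\zeta)=\frac\ee2\Big(1-\sqrt{1-T^2/\zeta^2}\Big),\qquad T^2=2/\ee .
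\]
Stieltjes inversion gives $-u'(t)=\frac{\ee}{2\pi t}\sqrt{(T^2-t^2)_+}$ for $t\neq0$. Thus
\[
u(t)=\rho\,G(|t|/T),\qquad\rho=1/(\pi T).
\]

\emph{The value of $\rho$.} Let $h=\rho\Lambda$ with $\Lambda$ large. Then $\int(u-h)_+\leq Ce^{-\Lambda}$. Since $G'(x)=-1/x+O(1)$ on $(0,1)$, the function $u\wedge h$ is the sum of $\rho(\Lambda'\wedge\log_+(T/|t|))$, for some $\Lambda'=\Lambda+O(1)$, and of a function supported in $[-T,T]$ with a bounded Lipschitz constant. The square root of the last expression in \eqref{energy} is a seminorm, so \eqref{log-energy} gives $\En(u\wedge h)=\pi^2\rho^2\Lambda+O(\sqrt\Lambda)$. By \eqref{upper} and \eqref{ratio},
\[
\log S(N)-\log S(e^{-\Lambda}N)\leq\big((\rho-\pi^2\rho^2)\Lambda+C\sqrt\Lambda\big)L^2 .
\]
We compare this with Lemma \ref{lem-insert} and let $\Lambda\to\infty$. The result is $\rho-\pi^2\rho^2\geq1/(4\pi^2)$, which holds only for $\rho=1/(2\pi^2)$. Therefore $T=2\pi$ and $\ee=1/(2\pi^2)$.
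\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-profile}]
Suppose that $\Q_N(\|u_\omega-u_*\|_1>\ee)\geq2N^{-A}$ along a sequence. By (i), (iii) and Helly's selection theorem, the profiles of the spirals in $\mathcal G$ lie in a fixed compact subset of $L^1$. Finite coverings by small balls and a diagonal argument then produce an accumulation profile at distance at least $\ee$ from $u_*$. This contradicts Lemma \ref{lem-identify}, and proves the first assertion.

In particular, Lemma \ref{lem-vary} holds with $u=u_*$ along every sequence $N\to\infty$. Choose $f$ with $2\int f'u_*=1$. Then $2\int u_r=1+r+O(r^2)$ and $\Gamma(r)=r/(4\pi^2)+O(r^2)$. Hence, for each fixed small $r\neq0$ of either sign,
\[
\log S(e^rN)-\log S(N)\geq\Big(\frac r{4\pi^2}-Cr^2\Big)L^2 .
\]
Replacing $(N,r)$ by $(e^rN,-r)$ gives the matching upper bound. We iterate these bounds $j$ times with $r=(\log\lambda)/j$ and let $j\to\infty$, which yields \eqref{sharp-ratio}. The convergence is locally uniform because $S$ is monotone.
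\end{proof}

\subsection{Proof of Theorem \ref{thm-shape}}
We use the notation of the proof of Theorem \ref{thm-size}, where we saw that $D_1,D_2\geq cn$ with overwhelming probability. If $N_1=\theta D$, then by \eqref{sharp-ratio} the fraction in \eqref{reduction} is at most
\[
\exp\Big(\Big(\frac{\log(4\theta(1-\theta))}{4\pi^2}+o(1)\Big)\log^2n\Big).
\]
Hence, with overwhelming probability, $D_1/D$ and $D_2/D$ are arbitrarily close to $1/2$. By \eqref{reduction} and Proposition \ref{prop-profile}, the profiles of both spirals are then arbitrarily close to $u_*$ in $L^1$. The time unit of each spiral is $\tau\sim n/(2v\log n)$. By Theorem \ref{thm-size}, a piece of an arm of lattice length $\ell$ codes $v\ell+O(n^{2/3})$ steps.

The length of the $j$-th longest arm of a spiral is $\tau$ times the length of the interval $\{u_\omega\geq j/(2L)\}$. So each spiral has $\big(\pi^{-2}G(x)+o(1)\big)\log n$ arms longer than $4\pi x\tau$. Since $4\pi xv\tau\sim2\pi xn/\log n$, adding the two contributions proves assertion 1.

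Up to $o(n)$ vertices, the first half of the walk is coded by $\omega_1$. The empirical distribution of $t/(2\pi\tau)$ over its vertices converges to the law with density $4\pi u_*(2\pi s)=\frac2\pi G(|s|)$. A vertex with lattice time $t$ is located at $\kappa vt\,\mathbf e+O(n^{2/3})$, and $2\pi\kappa v\tau\sim a_n$. This proves assertion 2 for the first half. The same argument applies to $\omega_2$, which starts at $\gamma_n$. \qed

\end{document}
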